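\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\thr}{\mathrm{thr}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Throughput and liveness of synchronous dataflow graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Synchronous dataflow graphs (SDFGs), also known as weighted event graphs, are
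networks of actors that consume and produce fixed numbers of tokens. We
determine the complexity of their two basic analysis problems, for which only
exponential algorithms and, to our knowledge, no hardness results were known.
First, we show that liveness is $\coNP$-complete. Second, we show that
comparing the throughput with a given number is $\PSPACE$-complete. Both lower
bounds hold if the graph is a single directed cycle, all execution times are
$1$, and all numbers are written in unary. For the second result we adapt a
technique of G\"oller and Lohrey, which combines the serializability of
$\PSPACE$ with shallow circuits for Chinese remaindering. The new ingredient
is a form of serializability that uses order-preserving maps only. It also
shows that the cop and robber game on edge-periodic graphs is
$\PSPACE$-complete, even on cycles.
\end{abstract}

\section{Introduction}

Marked graphs (or event graphs) are a classical model of repetitive concurrent
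computation. Their nodes are actors and their edges are channels. A firing of
an actor takes one token from each incoming channel and, after some execution
time, puts one token on each outgoing channel. The two basic questions are
whether the system can run forever (\emph{liveness}) and at which rate it can
run (\emph{throughput}). Both can be answered in polynomial time: a marked
graph is live if and only if each cycle carries a token \cite{CHEP71}, and its
throughput is the least ratio of tokens to execution time on a cycle
\cite{Rei68}.

In a synchronous dataflow graph (SDFG), a firing may move several tokens per
channel. These numbers, the \emph{rates}, are fixed in advance. The model goes
back to the computation graphs of Karp and Miller \cite{KM66}. Since the work
of Lee and Messerschmitt \cite{LM87} it has been a standard formalism for
signal processing and embedded systems \cite{SB09}. In Petri net theory it is
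studied under the names weighted event graph and weighted T-system
\cite{TCCS92}. Liveness and throughput can be determined by expanding the
SDFG into a marked graph, whose size may be exponential \cite{LM87,SB09}.
Other exact methods for throughput use state space exploration \cite{Gha06},
max-plus algebra \cite{GKBS12}, or $K$-periodic schedules \cite{BMD16}; none
of them is known to run in polynomial time. In polynomial time one can check a
sufficient condition for liveness \cite{MM09} and compute the best strictly
periodic schedule, which need not be optimal \cite{BHMM12}. Whether the two
problems themselves have efficient algorithms has remained open, see
\cite{MM09,BHMM12}. Optimization problems such as buffer minimization are
$\NP$-hard already for marked graphs \cite{BML96}, but we are not aware of any
hardness result for the liveness or the throughput of a given SDFG.

In this paper we settle the complexity of both problems. We begin with the
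upper bounds, which follow from the classical theory (Thm.~\ref{thm upper}).
Then we show that liveness is $\coNP$-complete (Thm.~\ref{thm live}). Our main
result is that deciding whether the throughput reaches a given threshold is
$\PSPACE$-complete (Thm.~\ref{thm main}). Both lower bounds hold for
\emph{rings}, i.e., SDFGs that consist of one directed cycle, with unit
execution times and numbers in unary. In particular, they rule out
pseudo-polynomial algorithms unless $\PTIME=\NP$. Many authors forbid
overlapping firings of the same actor. Throughput remains $\PSPACE$-complete
for such \emph{sequential} SDFGs (Thm.~\ref{thm seq}).

Our proof builds on an idea that G\"oller and Lohrey \cite{GL10} used for
model checking one-counter processes. A device that can only test residues of
a number $M$ can still simulate polynomial space while $M$ runs through
$0,1,2,\ldots$. There are two reasons: (i) the bits of $M$ are computed from
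its residues by formulas of polynomial size \cite{BCH86,CDL01}, and (ii)
$\PSPACE$ is serializable, so that little information has to be passed from
$M$ to $M+1$ \cite{CF91,HLSVW93}. In \cite{GL10} this information is kept in
the control state. An SDFG has no control state and makes no choices, and its
firing counts depend monotonically on each other. We therefore store the
information in the low-order part of a firing count, whose high-order part is
$M$. There it can only be changed by order-preserving maps. We prove that such
maps suffice for $\PSPACE$ if they act on a chain of polynomial length
(Prop.~\ref{prop serial}).

This proposition is not specific to dataflow. In Sec.~\ref{sec cop} we apply
it to the cop and robber game on edge-periodic graphs \cite{ES20}. Deciding
the winner was known to be $\NP$-hard \cite{MRW20,MW21} and to lie in
$\PSPACE$ \cite{MW21}. We show that it is $\PSPACE$-complete, even on cycles
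(Thm.~\ref{thm cop}). The table lists the results on SDFGs; a star indicates a
lower bound that is proved here.

\begin{center}
\begin{tabular}{l|l|l}
\textbf{Problem} & \textbf{Marked graphs} & \textbf{SDFGs}\\ \hline
liveness & in $\PTIME$ & $\coNP$-complete ($*$)\\ \hline
liveness, unary rings & in $\PTIME$ & $\coNP$-complete ($*$)\\ \hline
throughput & in $\PTIME$ & $\PSPACE$-complete ($*$)\\ \hline
throughput, live unary rings & in $\PTIME$ & $\PSPACE$-complete ($*$)\\ \hline
throughput, unary sequential graphs & in $\PTIME$ & $\PSPACE$-complete ($*$)
\end{tabular}
\end{center}

\section{Preliminaries}

For $i,j\in\Z$ we write $[i,j]$ for the set of integers $k$ with
$i\le k\le j$. The binary digits of $j\ge0$ are $\bit_1(j),\bit_2(j),\ldots$,
starting with the least significant one. The $i$-th prime is $p_i$; it is
bounded by a polynomial in $i$. A map $f:\Z\to\Z$ is \emph{monotone} if
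$x\le y$ implies $f(x)\le f(y)$. Its $k$-fold iterate is $f^k$.

A \emph{complete formula} of depth $0$ is a variable or a negated variable. A
complete formula of depth $k\ge1$ has the form $F_0\vee F_1$ or
$F_0\wedge F_1$, where $F_0,F_1$ are complete formulas of depth $k-1$. A
Boolean circuit of fan-in $2$ and depth at most $k$ can be turned into an
equivalent complete formula of depth $k$: unfold it, push the negations to the
leaves, and replace $F$ by $F\vee F$ where a branch is too short. This takes
polynomial time if $k$ is logarithmic in the input size.

All reductions are polynomial time many-one reductions. We use that validity
of formulas in disjunctive normal form is $\coNP$-complete, and that truth of
quantified Boolean formulas (QBF) with a matrix in conjunctive normal form is
$\PSPACE$-complete \cite{SM73}.

\section{Synchronous dataflow graphs}

An SDFG is a finite directed multigraph $G=(V,E)$ with $E\neq\emptyset$,
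together with the following integers. Each \emph{actor} $v\in V$ has an
\emph{execution time} $d_v\ge1$. Each \emph{channel} $e\in E$ has a
\emph{production rate} $\alpha_e\ge1$, a \emph{consumption rate}
$\beta_e\ge1$, and $\mu_e\ge0$ \emph{initial tokens}. A firing of $v$ removes
$\beta_e$ tokens from each incoming channel $e$, and $d_v$ time units later it
adds $\alpha_e$ tokens to each outgoing channel $e$.

We make the customary assumption that $G$ is strongly connected and
\emph{consistent}. The latter means that there are positive integers
$\gamma_v$ with $\alpha_e\gamma_u=\beta_e\gamma_v$ for every channel $e$ from
$u$ to $v$. Such numbers can be computed in binary in polynomial time, by
solving the equations along a spanning tree. We call $G$ a \emph{ring} if it
is a single directed cycle. We call $G$ \emph{sequential} if every actor has a
self-loop $e$ with $\alpha_e=\beta_e=\mu_e=1$, which prevents its firings from
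overlapping.

For a channel $e$ from $u$ to $v$ let
\[
h_e(x)=\floor{\frac{\alpha_e x+\mu_e}{\beta_e}} .
\]
This is the number of firings of $v$ that $e$ permits after $x$ completed
firings of $u$. The map $h_e:\Z\to\Z$ is monotone and satisfies
$h_e(x+\gamma_u)=h_e(x)+\gamma_v$. In the \emph{self-timed execution} every
firing starts as early as possible. The number $N_v(t)$ of firings of $v$ that
start up to time $t\in\Z$ is $0$ for $t<0$, and
\begin{equation}\label{eq rec}
N_v(t)=\min\{h_e(N_u(t-d_u))\mid u\in V,\ e\text{ is a channel from $u$ to $v$}\}
\qquad\text{for }t\ge0 .
\end{equation}
By induction, $N_v$ is monotone, and no other execution is ever ahead of the
self-timed one. The SDFG is \emph{live} if all $N_v$ are unbounded. The
\emph{throughput} of $v$ is $\thr(v)=\lim_{t\to\infty}N_v(t)/t$; the limit
exists by Thm.~\ref{thm ratio}. The \emph{throughput problem} asks, for given
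$G$, $v$, and a fraction $\theta$, whether $\thr(v)\ge\theta$. Numbers are
given in binary unless we say otherwise.

For a walk $\pi=e_1\cdots e_k$ from $u$ to $v$ let
$h_\pi=h_{e_k}\circ\cdots\circ h_{e_1}$, and let $d(\pi)$ be the sum of the
execution times of the source actors of $e_1,\ldots,e_k$. From (\ref{eq rec})
we get
\begin{equation}\label{eq walk}
N_v(t+d(\pi))\le h_\pi(N_u(t))\qquad\text{for all }t\ge-1,
\end{equation}
with equality if $G$ is a ring. In particular, if one $N_u$ is bounded, then
all $N_v$ are.

\section{SDFGs: Periodic behaviour and upper bounds}

The facts in this section are essentially known. Thm.~\ref{thm ratio} is a
version of Reiter's theorem \cite{Rei68} for the expansion of an SDFG, and the
criterion for deadlock goes back to \cite{KM66}. We give short proofs in our
notation.

Define a finite graph $H$ on the vertices $(v,x\bmod\gamma_v)$, where $v\in V$
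and $x\in\Z$. For each channel $e$ from $u$ to $v$ and each residue $x$, it
has an edge from $(u,x\bmod\gamma_u)$ to $(v,h_e(x)\bmod\gamma_v)$ with
\emph{duration} $d_u$ and \emph{gain} $h_e(x)/\gamma_v-x/\gamma_u$. Neither
the target nor the gain depends on the representative $x$. Let $\eta$ be the
least ratio of total gain to total duration on a cycle of $H$.

\begin{theorem}\label{thm ratio}
For every actor $v$ we have $\lim_{t\to\infty}N_v(t)/t=\eta\gamma_v$.
\end{theorem}

\begin{proof}
Start with $N_v(t)$ and follow minimizing channels in (\ref{eq rec}) backwards
until the time is negative. This gives a walk in $H$ with gain
$N_v(t)/\gamma_v$ and duration $t+O(1)$. It decomposes into cycles and a path
of bounded length. Hence $N_v(t)/\gamma_v\ge\eta t-O(1)$.

Conversely, take a cycle of ratio $\eta$ and duration $D$ through a vertex
$(u,x)$, where $x\in[0,\gamma_u-1]$. It comes from a closed walk $C$ of $G$
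with $h_C^k(x)=x+k\eta D\gamma_u$ for all $k\ge0$. Since $N_u(-1)=0\le x$,
(\ref{eq walk}) yields $N_u(kD-1)\le x+k\eta D\gamma_u$. For a fixed path
$\pi$ from $u$ to $v$ we have $h_\pi(z)\le z\gamma_v/\gamma_u+O(1)$. Using
(\ref{eq walk}) again and the monotonicity of $N_v$, we obtain
$N_v(t)/\gamma_v\le\eta t+O(1)$.
\end{proof}

\begin{theorem}\label{thm upper}
The throughput problem is in $\PSPACE$, and liveness is in $\coNP$.
\end{theorem}

\begin{proof}
We have $\thr(v)<\theta$ if and only if $H$ has a closed walk with at most
$\sum_u\gamma_u$ edges and ratio less than $\theta/\gamma_v$. Such a walk can
be guessed edge by edge. We store its first and its current vertex, its
length, its gain, and its duration, all of which have polynomially many bits.
Savitch's theorem gives the first claim.

For the second claim we show that $G$ is not live if and only if there are a
simple cycle $C$ of $G$, starting in some actor $u$, and an
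$x\in[0,\gamma_u-1]$ with $h_C(x)\le x$. Given $C$ and $x$, (\ref{eq walk})
yields $N_u(k\cdot d(C)-1)\le h_C^k(0)\le x$ for all $k$. Conversely, suppose
that each $N_v$ is eventually constant, with value $x_v$. By (\ref{eq rec}),
each $v$ has an incoming channel $e$, from some $u$, with $x_v=h_e(x_u)$.
Following these channels backwards, we find a simple cycle $C$ with
$h_C(x_u)=x_u$ for its first actor $u$. We may reduce $x_u$ modulo $\gamma_u$.
\end{proof}

\section{Liveness is hard for coNP}\label{sec live}

We proceed in three steps. First we introduce a simple kind of monotone
program and show that it can evaluate formulas. Then we realize these programs
by rings. The reduction is the last step. The first two steps will be used
again in Sec.~\ref{sec thr}.

A \emph{move} $y\to y'$, where $y,y'\in\Z$ and $|y-y'|=1$, is the map on $\Z$
that sends its \emph{source} $y$ to its \emph{target} $y'$ and fixes all other
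integers. Every move is monotone. In this context we call integers
\emph{levels}. We write $[a\Rightarrow b]$ for the sequence of $|a-b|$ moves
that leads from $a$ to $b$. It sends all levels between $a$ and $b$,
inclusive, to $b$ and fixes the others. Sequences are always executed from
left to right.

An \emph{instruction} is a move together with a \emph{guard} of the form
$M\equiv r\pmod p$, where $0\le r<p$. For $p=1$ the guard always holds, and we
omit it. A \emph{program} $\Pi$ of \emph{height} $w\ge1$ is a sequence of
instructions whose sources and targets lie in $[-w,w]$. The height and the
moduli are written in unary. For $M\in\Z$ let $\Pi_M$ be the map obtained by
executing those moves of $\Pi$ whose guards hold for $M$. It is monotone and
maps $[-w,w]$ into itself.

Let $F$ be a complete formula whose variables are guards. We define a program
$\Ev(F)$ as follows. For a guard $g$ let
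\[
\Ev(g)=(\text{if }g:\,0\to1)\ (0\to-1),\qquad
\Ev(\neg g)=(\text{if }g:\,0\to-1)\ (0\to1).
\]
If $F=F_0\circ F_1$ has depth $k\ge1$, where $\circ\in\{\vee,\wedge\}$, let
\begin{equation}\label{eq ev}
\Ev(F)=\Ev(F_0)\ \Mid_k^{\circ}\ \Ev(F_1)\ \End_k,
\end{equation}
where
\[
\Mid_k^\vee=[-k\Rightarrow0],\qquad
\Mid_k^\wedge=[k\Rightarrow0],\qquad
\End_k=(k\to k+1)\ (-k\to-k-1).
\]
Trading the depth of a formula for the width of a planar structure in this way
is in the spirit of the work of Barrington, Lu, Miltersen, and Skyum on mazes
\cite{BLMS98}.

\begin{lemma}\label{lem eval}
Let $F$ have depth $k$. All sources in $\Ev(F)$ lie in $[-k,k]$. Moreover,
$\Ev(F)_M(0)=k+1$ if $F$ holds for $M$, and $\Ev(F)_M(0)=-k-1$ otherwise.
\end{lemma}

\begin{proof}
The first claim and the case $k=0$ are clear. Let $k\ge1$ and
$F=F_0\vee F_1$; a conjunction is treated symmetrically. If $F_0$ holds, then
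$\Ev(F_0)$ leads from $0$ to $k$ by induction. This level is not a source in
$\Mid_k^\vee$ or in $\Ev(F_1)$, and $\End_k$ sends it to $k+1$. If $F_0$
fails, we reach $-k$, and $\Mid_k^\vee$ takes us back to $0$. Then $\Ev(F_1)$
leads to $k$ or $-k$ according to the value of $F_1$, and $\End_k$ leads on to
$k+1$ or $-k-1$, respectively.
\end{proof}

We now merge $M$ and the level into one number. For a program $\Pi$ of height
$w$ let $W=2w+1$. Every integer has a unique representation
\[
\pair My=MW+y\qquad\text{with }M\in\Z\text{ and }y\in[-w,w].
\]
Let $\widehat\Pi(\pair My)=\pair M{\Pi_M(y)}$. An \emph{elementary map} with
\emph{modulus} $q\ge2$ adds some $\varepsilon\in\{1,-1\}$ to all integers in
one residue class modulo $q$ and fixes all other integers. An instruction with
guard $M\equiv r\pmod p$ and move $y\to y+\varepsilon$ acts on the merged
numbers as the elementary map that adds $\varepsilon$ on the class of $rW+y$
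modulo $pW$. So $\widehat\Pi$ is a composition of elementary maps. The next
lemma shows that each of them can be computed by two channels.

\begin{lemma}\label{lem ring}
Let $s_1,\ldots,s_L$ be elementary maps with moduli at most $q$, where
$L\ge1$. Let $\sigma\in\Z$ and $f(x)=s_L(\cdots s_1(x)\cdots)+\sigma$, and
assume $f(0)\ge0$. In polynomial time one can construct a ring with actors
$v_0,\ldots,v_{2L-1}$, unit execution times, rates at most $q$, and less than
$q\cdot(f(0)+1)$ initial tokens per channel, such that
\begin{equation}\label{eq ring}
N_{v_0}(t+2L)=f(N_{v_0}(t))\quad\text{for }t\ge-1,
\qquad\text{and hence}\qquad N_{v_0}(2Lk-1)=f^k(0)\quad\text{for }k\ge0.
\end{equation}
If $f(x)\le x+B$ for all $x$, then $N_v(t)-N_v(t-1)\le B+2L$ for all $v$ and $t$.
\end{lemma}

\begin{proof}
Let $s$ be the elementary map that adds $\varepsilon$ on the class of $a$
modulo $n$. Put $(b,c)=(a,n-1)$ if $\varepsilon=1$, and $(b,c)=(a-1,n-2)$ if
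$\varepsilon=-1$. Define
\[
\varphi(x)=\floor{\frac{(n-1)(x-b)}{n}},\qquad
\psi(z)=b+\floor{\frac{nz+c}{n-1}} .
\]
We claim that $s=\psi\circ\varphi$. Write $x=b+kn+j$ with $j\in[0,n-1]$. Then
$\varphi(x)=k(n-1)+i$, where $i=\max\{j-1,0\}\in[0,n-2]$. Thus
\[
\psi(\varphi(x))=b+kn+i+\floor{\frac{i+c}{n-1}} .
\]
For $j\ge2$ the last summand is $1$, and the result is $x$. For $j\in\{0,1\}$
the result is $b+kn+1$ if $\varepsilon=1$, and $b+kn$ if $\varepsilon=-1$.
This proves the claim.

By absorbing $\sigma$ into the last map we get
$f=g_{2L}\circ\cdots\circ g_1$, where
$g_i(x)=\floor{(\alpha_ix+\nu_i)/\beta_i}$ with $\alpha_i,\beta_i\in[1,q]$,
$\nu_i\in\Z$, and $\prod_i\alpha_i=\prod_i\beta_i$. The numbers $\nu_i$ may be
negative, so we shift the origins. Let $x_0=x_{2L}=0$ and $x_i=g_i(x_{i-1})$
for $0<i<2L$. For $i\in[1,2L]$, the ring has a channel $e_i$ from $v_{i-1}$ to
$v_{i\bmod2L}$ with production rate $\alpha_i$, consumption rate $\beta_i$,
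and
\[
\mu_i=\alpha_ix_{i-1}+\nu_i-\beta_ix_i
\]
initial tokens. We have $\floor{\mu_i/\beta_i}=0$ for $i<2L$ and
$\floor{\mu_{2L}/\beta_{2L}}=f(0)$. So all $\mu_i$ are nonnegative and obey
the stated bound. The ring is consistent because
$\prod_i\alpha_i=\prod_i\beta_i$. Since $h_{e_i}(z)=g_i(z+x_{i-1})-x_i$, we
have $h_{e_1\cdots e_{2L}}=f$, and (\ref{eq ring}) follows from
(\ref{eq walk}).

For the last claim, note that
$N_{v_0}(t)\le N_{v_0}(t-1+2L)\le N_{v_0}(t-1)+B$ for $t\ge0$. For $0<i<2L$
let $H_i=h_{e_1\cdots e_i}$. Then $N_{v_i}(t)=H_i(N_{v_0}(t-i))$. This holds
by (\ref{eq walk}) for $t\ge i-1$, and for smaller $t$ both sides vanish
because $H_i(0)=0$. If $i$ is even, then $H_i$ is, up to an additive constant,
a composition of at most $L$ elementary maps. Hence
$H_i(x')-H_i(x)\le x'-x+2L$ for $x\le x'$. The same bound holds for odd $i$,
because a map of the form $\varphi$ does not increase distances between
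integers.
\end{proof}

\begin{theorem}\label{thm live}
Liveness of SDFGs is $\coNP$-complete. Hardness holds for rings with all
numbers in unary.
\end{theorem}

\begin{proof}
Take a formula in disjunctive normal form with $m$ variables, and write it as
a complete formula $F$ of logarithmic depth $k$. Following \cite{SM73}, we
encode assignments by residues and replace the $i$-th variable by the guard
$M\equiv0\pmod{p_i}$. By the Chinese remainder theorem, the formula is valid
if and only if $F$ holds for all $M$.

Let $w=k+1$, let $\Pi=[w\Rightarrow0]\ \Ev(F)$, and let
$f(x)=\widehat\Pi(x)+2w$. Then $f(x)\ge x$ for all $x$. Equality holds for
$x=\pair My$ exactly if $y=w$ and $\Pi_M(w)=-w$. By Lemma~\ref{lem eval}, the
latter means that $F$ fails for $M$. Consider the ring for $f$ from
Lemma~\ref{lem ring}. If the formula is valid, then $f^j(0)\ge j$ for all $j$,
and the ring is live. Otherwise $F$ fails for some $M\ge0$. Then $f$ has a
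fixed point $x\ge0$, so $f^j(0)\le x$ for all $j$, and the ring is not live.
\end{proof}

\section{Tools from complexity theory}

In Sec.~\ref{sec live} it did not matter in which order the assignments occur
as $M$ grows. For quantified formulas we need them in lexicographic order. So
we must recover the binary digits of $M$ from its residues. This is done by
the following theorem of Chiu, Davida, and Litow, which we state in the form
used in \cite[Sec.~6]{GL10}. Its polynomial time uniform version, which is all
that we need, is due to Beame, Cook, and Hoover \cite{BCH86}.

\begin{theorem}[\cite{CDL01}]\label{thm crr}
Given $m\ge1$ in unary, one can construct in logarithmic space a Boolean
circuit $B_m$ of fan-in $2$ and depth $O(\log m)$, with inputs $x_{i,r}$
($i\in[1,m]$, $0\le r<p_i$) and $m$ outputs, that has the following property.
If $0\le M<p_1\cdots p_m$ and each $x_{i,r}$ is the truth value of
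$M\equiv r\pmod{p_i}$, then the outputs are $\bit_1(M),\ldots,\bit_m(M)$.
\end{theorem}

The second tool in \cite{GL10} is serializability \cite{CF91,HLSVW93}: a
problem in $\PSPACE$ can be decided by running a fixed finite automaton on an
exponentially long word whose letters are easy to compute. We cannot use this
result as it stands. The monotone maps on a finite chain form an aperiodic
monoid, and fixed aperiodic automata yield only problems in the polynomial
hierarchy \cite{HLSVW93}. In the next section we prove a variant in which the
length of the chain grows with the input.

\section{Throughput is hard for PSPACE}\label{sec thr}

We run a program in \emph{rounds} $M=0,1,2,\ldots$, where round $M$ applies
$\Pi_M$ to the level left by the previous round.

\begin{proposition}\label{prop serial}
From a quantified Boolean formula $\Phi$ one can compute in polynomial time a
program $\Pi$ of some height $w$ and a common multiple $P$ of its moduli (in
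binary) with the following properties, where $y_0=0$ and
$y_{M+1}=\Pi_M(y_M)$.
\begin{itemize}
\item[(a)] $\Pi_0$ is constant on $[-w,w]$.
\item[(b)] $\Pi_M(w)\neq-w$ for all $M\in\Z$.
\item[(c)] If $\Phi$ is true, then $y_M=w$ for some $M\in[1,P]$, and
$y_M\neq-w$ for all $M\ge0$.
\item[(d)] If $\Phi$ is false, then $y_M=-w$ for some $M\in[1,P]$, and
$y_M\neq w$ for all $M\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Phi=Q_mz_m\cdots Q_1z_1:\chi(z_1,\ldots,z_m)$, where $m\ge2$ and $\chi$
is in conjunctive normal form. Let $\circ_k=\vee$ if $Q_k=\exists$, and
$\circ_k=\wedge$ otherwise. We abbreviate
$\chi(\bit_1(j),\ldots,\bit_m(j))$ by $\chi(j)$. Let
$P=p_1\cdots p_m\ge2^m$. The construction has four steps.

\medskip\noindent
\emph{Step 1.} We cut the evaluation of $\Phi$ into $2^m$ short pieces.
Expanding all quantifiers gives a complete binary tree of depth $m$. The roots
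of its subtrees of depth $k$ are labelled $\circ_k$, and its leaves carry the
truth values $\chi(0),\ldots,\chi(2^m-1)$. Let $X_j$ be the move $0\to1$ if
$\chi(j)$ holds, and $0\to-1$ otherwise. Applying (\ref{eq ev}) to this tree,
with $X_j$ at leaf $j$, gives the sequence of moves
\begin{equation}\label{eq long}
X_0\,Z_0\ X_1\,Z_1\ \cdots\ X_{2^m-1}\,Z_{2^m-1}.
\end{equation}
Here $Z_{2^m-1}=\End_1\cdots\End_m$. For $j<2^m-1$ we have
$Z_j=\End_1\cdots\End_{k-1}\,\Mid_k^{\circ_k}$, where $k$ is least with
$\bit_k(j)=0$. Indeed, leaf $j$ is then the last leaf of its subtrees of depth
less than $k$, and it lies in the left half of its subtree of depth $k$. By
Lemma~\ref{lem eval}, the sequence (\ref{eq long}) sends $0$ to $m+1$ if
$\Phi$ is true and to $-m-1$ otherwise. These two levels are not sources in
(\ref{eq long}), and they are targets only in the final $\End_m$.

\medskip\noindent
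\emph{Step 2.} We describe all pieces by one list $\Gamma$ of guarded moves on
$[-m-1,m+1]$. For the moment, the guards are conditions on the bits of
$j=(M\bmod P)\bmod2^m$. A guard in front of a sequence applies to each of its
moves.
\begin{enumerate}
\item If $j=0$: $[-m-1\Rightarrow0]\ [m+1\Rightarrow0]$.
\item If $\chi(j)$: $0\to1$. If not $\chi(j)$: $0\to-1$.
\item For $k=1,\ldots,m$, in this order:
\begin{itemize}
\item if $\bit_i(j)=1$ for all $i<k$ and $\bit_k(j)=0$: $\Mid_k^{\circ_k}$;
\item if $\bit_i(j)=1$ for all $i\le k$: $\End_k$.
\end{itemize}
\end{enumerate}
The list has $O(m^2)$ moves. In round $M$ it executes $X_jZ_j$. If $j=0$, it
first resets every level in $[-m-1,m+1]$ to $0$.

The rounds fall into blocks, each starting with a round in which $j=0$. A
block of length $2^m$ executes the reset and then (\ref{eq long}); the first
block is of this kind. A shorter block, which can occur just before a multiple
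of $P$, executes the reset and then a prefix of (\ref{eq long}) without
$\End_m$. This shows (a), (c), and (d) for $\Gamma$, with $m+1$ in place of
$w$. Property (b) holds as well: a round with $j\neq0$ fixes $m+1$, and a
round with $j=0$ ends in $[-m,m]$.

\medskip\noindent
\emph{Step 3.} We express the guards of $\Gamma$ by residues. Each of them is
computed from the bits of $j$ by a circuit of fan-in $2$ and depth
$O(\log|\Phi|)$. We feed this circuit with the outputs of $B_m$ from
Thm.~\ref{thm crr} and unfold the result. Thus every guard becomes a complete
formula over the conditions $M\equiv r\pmod{p_i}$. We give all these formulas
the same depth $\Delta-1\in O(\log|\Phi|)$. They have polynomial size.

\medskip\noindent
\emph{Step 4.} We eliminate the formulas. Represent level $y$ of $\Gamma$ by
level $2\Delta y$, and let $w=2\Delta(m+1)$. Let $\Ev^{c}(F)$ denote $\Ev(F)$
with $c$ added to all sources and targets. We obtain $\Pi$ from $\Gamma$ by
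the replacements
\begin{align*}
(\text{if }F:\,y\to y+1)\quad&\leadsto\quad
[2\Delta y\Rightarrow2\Delta y+\Delta]\ \ \Ev^{2\Delta y+\Delta}(F),\\
(\text{if }F:\,y\to y-1)\quad&\leadsto\quad
[2\Delta y\Rightarrow2\Delta y-\Delta]\ \ \Ev^{2\Delta y-\Delta}(\neg F),
\end{align*}
where $\neg F$ is made complete by de Morgan's laws. In both cases,
$2\Delta y$ is the only multiple of $2\Delta$ that occurs as a source on the
right. By Lemma~\ref{lem eval}, this level ends up at $2\Delta(y\pm1)$ if $F$
holds, and back at $2\Delta y$ otherwise. So $\Pi$ is a program of height $w$
with $\Pi_M(2\Delta y)=2\Delta\cdot\Gamma_M(y)$ for all $y\in[-m-1,m+1]$.
Properties (b), (c), and (d) carry over. We also get $\Pi_0(-w)=\Pi_0(w)$,
which implies (a) because $\Pi_0$ is monotone.
\end{proof}

In the reduction, one trip of the tokens around the ring will execute one
round. Reaching the lowest level will cost one additional trip.

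\begin{theorem}\label{thm main}
The throughput problem for SDFGs is $\PSPACE$-complete. Hardness holds for
live rings with unit execution times, where all numbers, including the
numerator and denominator of the threshold, are given in unary.
\end{theorem}

\begin{proof}
The upper bound is Thm.~\ref{thm upper}. Given $\Phi$, take $\Pi$, $w$, and
$P$ from Prop.~\ref{prop serial}, and let $W=2w+1$. Let $s$ be the elementary
map that subtracts $1$ on the class of $-w$ modulo $W$. It sends
$\pair M{-w}$ to $\pair{M-1}w$. Define $f(x)=s(\widehat\Pi(x))+W$. Then
\begin{equation}\label{eq f}
f(\pair My)=
\begin{cases}
\pair{M+1}{\Pi_M(y)}&\text{if }\Pi_M(y)\neq-w,\\
\pair Mw&\text{if }\Pi_M(y)=-w.
\end{cases}
\end{equation}
The map $f$ is monotone and satisfies $f(x+PW)=f(x)+PW$. In the second case of
(\ref{eq f}) we have $y<w$ by (b). Hence $x<f(x)\le x+2W$ for all $x$.

Let $G$ be the ring for $f$ from Lemma~\ref{lem ring}, and let $2L$ be its
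number of actors. All numbers in $G$ are polynomially bounded in $|\Phi|$. By
(\ref{eq ring}), $G$ is live and
\[
\thr(v_0)=\frac1{2L}\cdot\lim_{k\to\infty}\frac{f^k(0)}k .
\]
We claim that $\thr(v_0)\ge W/(2L)$ if and only if $\Phi$ is true.

Let $\Phi$ be true. By (c), the orbit of $0=\pair00$ never meets the second
case of (\ref{eq f}). So $f^k(0)=\pair k{y_k}$ for all $k$, and
$\thr(v_0)=W/(2L)$.

Let $\Phi$ be false. By (d), there is a least $J\in[1,P]$ with $y_J=-w$.
Consider $x=\pair0w$. By (a) we have $\Pi_0(w)=y_1$. Therefore
$f^k(x)=\pair k{y_k}$ for $1\le k<J$, and $f^J(x)=\pair{J-1}w$. Each
application of $f$ increases the first component by at most $1$. It follows
that
\[
f^{P+1}(x)\le\pair Pw=x+PW .
\]
Monotonicity and periodicity now give
$f^{k(P+1)}(0)\le f^{k(P+1)}(x)\le x+kPW$ for all $k\ge0$. Thus
\[
\thr(v_0)\le\frac{P}{P+1}\cdot\frac W{2L}<\frac W{2L}.\qedhere
\]
\end{proof}

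In the ring $G$, an actor may fire several times at once. We can avoid this by
distributing its firings cyclically over several copies. This is a partial
expansion, similar to those behind $K$-periodic schedules \cite{BMD16}.

\begin{theorem}\label{thm seq}
The throughput problem is $\PSPACE$-hard for live sequential SDFGs with unit
execution times and all numbers in unary.
\end{theorem}

\begin{proof}
Let $G$ be the ring from the previous proof and let $K=2W+2L$. By
Lemma~\ref{lem ring}, $N_v(t)-N_v(t-1)\le K$ for all $v$ and $t$. We define a
sequential SDFG $G'$ with unit execution times and actors $(v,a)$, where $v$
is an actor of $G$ and $a\in[0,K-1]$. For each channel $e$ of $G$ from $u$ to
$v$ and all $a,b\in[0,K-1]$, it has a channel from $(u,a)$ to $(v,b)$ with
production rate $K\alpha_e$, consumption rate $K\beta_e$, and
$\alpha_e(K-1-a)+\mu_e+\beta_eb$ initial tokens. The only other channels are
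the self-loops. Clearly $G'$ is strongly connected and consistent. We claim
that
\begin{equation}\label{eq copies}
N_{(v,b)}(t)=\floor{\frac{N_v(t)+b}K}.
\end{equation}
This is clear for $t<0$. Let $t\ge0$, let $e$ be the channel of $G$ that
enters $v$, let $u$ be its source actor, and let $x=N_u(t-1)$. For every $a$
we have $K\floor{(x+a)/K}+K-1-a\ge x$, with equality if
$x+a\equiv-1\pmod K$. By induction, the minimum in (\ref{eq rec}) over the
channels from the actors $(u,a)$ to $(v,b)$ is therefore
\[
\floor{\frac{\alpha_ex+\mu_e+\beta_eb}{K\beta_e}}
=\floor{\frac{h_e(x)+b}K}=\floor{\frac{N_v(t)+b}K}.
\]
The self-loop contributes $\floor{(N_v(t-1)+b)/K}+1$, which is not smaller by
the choice of $K$. This proves (\ref{eq copies}). So $G'$ is live, and
$(v_0,0)$ has throughput $\thr(v_0)/K$. This is at least $W/(2LK)$ if and only
if $\Phi$ is true.
\end{proof}

Unless $\NP=\PSPACE$, it follows that optimal schedules have no descriptions
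of polynomial size from which their validity and throughput can be verified in
polynomial time. Our reductions use polynomially large rates. We leave open
whether the lower bounds hold for rates that are bounded by a constant.

\section{A further application: Cop and robber on edge-periodic cycles}
\label{sec cop}

An \emph{edge-periodic graph} is a finite graph in which each edge $e$ carries
an explicitly given nonempty bit string $\tau(e)$. The edge is \emph{present}
in step $t\ge0$ if $\tau(e)$ has a $1$ at position $t\bmod|\tau(e)|$. Erlebach
and Spooner \cite{ES20} introduced the following game. First a cop and then a
robber choose a start vertex. In every step, first the cop and then the robber
may stay or traverse one present edge. The cop wins if, after one of her
turns, both are on the same vertex. Deciding whether the cop has a winning
strategy is $\NP$-hard \cite{MRW20}. Morawietz and Wolf \cite{MW21} proved
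$\NP$-hardness for directed and undirected cycles, and membership in $\PSPACE$
for general graphs. We close the gap.

\begin{theorem}\label{thm cop}
Deciding whether the cop wins on a given edge-periodic graph is
$\PSPACE$-hard, and hence $\PSPACE$-complete. Hardness holds for undirected
cycles and for directed cycles.
\end{theorem}

\begin{proof}
Given $\Phi$, take $\Pi$, $w$, and $P$ from Prop.~\ref{prop serial}, and let
$L$ be the number of instructions of $\Pi$. Put $\lambda=4(2w+3)(L+1)$ and
$n=10\lambda$. Our graph is the undirected cycle on $\Z/n\Z$. We lift all
positions to $\Z$.

\medskip\noindent
\emph{The construction.} Each step is declared to be \emph{moving} or
\emph{resting}. Let $\rho(t)$ be the number of moving steps before step $t$.
At the beginning of step $t$, the \emph{offset} of the vertex $x$ and of the
edge $\{x,x+1\}$ is $x-\rho(t)$. We use four kinds of steps, where $M$ is the
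number of the current round.
\begin{itemize}
\item A \emph{plain step} is moving, and all edges are present.
\item The step for an instruction with move $y\to y+1$ is resting. All edges
are absent, except that the edges with offset $\equiv y\pmod\lambda$ are
present if the guard holds for $M$.
\item The step for an instruction with move $y\to y-1$ is moving. All edges
are present, except that the edges with offset $\equiv y\pmod\lambda$ are
absent if the guard holds for $M$.
\item A \emph{transfer step} is resting. An edge with offset $z$ is present if
and only if $z\bmod\lambda\in[w,\lambda-w-1]$ and $z\not\equiv w\pmod n$.
\end{itemize}
A round starts with the steps for the instructions of $\Pi$, each preceded by
$2w+2$ plain steps. Plain steps follow until the round has had $\lambda/4$
moving steps. Then comes one transfer step, and finally $3\lambda/4$ plain
steps. All rounds have the same length $T$, and each increases $\rho$ by
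$\lambda$.

The guard of an instruction affects the edges $\{x,x+1\}$ for $x$ in one
residue class modulo $\lambda$, which is the same in all rounds. Because of
the $2w+2$ plain steps, different instructions have different classes. So the
presence of a given edge depends only on the position within the round, on
$M\bmod10$, and on $M\bmod p$ for at most one modulus $p$ of $\Pi$. It is
described by a string of length $10pT$. Hence the graph can be constructed in
polynomial time.

A walk, which may wait, is \emph{right-greedy} if it goes from $x$ to $x+1$
whenever that edge is present, and waits otherwise. \emph{Left-greedy} walks
are defined symmetrically. If some walk is at or to the left of a right-greedy
walk, then it remains so forever, and symmetrically for left-greedy walks.

Call the set of offsets $i\lambda+[-w,w]$ the $i$-th \emph{window}. The offset
of a right-greedy walk behaves as follows. Plain steps do not change it. The
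instruction steps of round $M$ fix all offsets outside the windows. They take
the offset $i\lambda+y$ in window $i$ to $i\lambda+\Pi_M(y)$, without leaving
the window. The transfer step adds $1$ to the offsets outside the windows and
to the top offsets $i\lambda+w$ with $10\nmid i$. It fixes all other offsets.

\medskip\noindent
\emph{If $\Phi$ is true, the cop wins.} She starts in $w+1$ and walks
right-greedily. Between two windows her offset grows by $1$ per round. She
cannot stay forever in a window $i$ with $10\nmid i$. Otherwise, by (a), her
levels from the next round $M\equiv0\pmod P$ on would be $y_1,y_2,\ldots$. By
(c) she would reach the top, and the transfer step would take her out. So she
eventually enters window $10$, where she remains.

Lift the robber's start vertex to $[w+1,n+w]$, and let $R$ be the right-greedy
walk that starts in $n+w$ at time $0$. The robber is never to the right of
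$R$, and $R$ stays in window $10$. By (a), the cop coincides with $R$ after
the next complete round $M\equiv0\pmod P$. So the robber's position minus the
cop's position is initially nonnegative and eventually nonpositive. It changes
by at most $1$ per turn, so at some point it is $0$. If this is not after a
turn of the cop, she wins by staying in her next turn.

\medskip\noindent
\emph{If $\Phi$ is false, the robber wins.} For $i\in\Z$ let $A_i$ be the
right-greedy walk that starts in $i\lambda$ at time $0$. By (d) it never
leaves window $i$. Thus $|A_i(t)-\rho(t)-i\lambda|\le w$ for all $t$.

Next, we check that $A'_i(t)=i\lambda+\lambda/2-\rho(t)$ is a left-greedy
walk. The edge to its left has offset $\lambda/2-1-2\rho(t)$ modulo $\lambda$.
In an instruction step we have $\rho(t)\bmod\lambda\le(2w+3)L$. Then this
offset lies in $[4w+5,\lambda/2-1]$ modulo $\lambda$, so the edge is not
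affected by the guard. In a transfer step the offset is $-1$ modulo $\lambda$,
so the edge is absent. Hence the edge is present exactly in the moving steps,
as required.

At any time $s$, every vertex lies between two consecutive walks $A_i$, whose
distance is at most $\lambda+2w$. It also lies between two consecutive walks
$A'_i$, whose distance is $\lambda$. We compare with these walks and use
$4w\le\lambda$. For $s\le t$ and $\delta=\rho(t)-\rho(s)$, every walk $x$
satisfies
\begin{equation}\label{eq speed}
|x(t)-x(s)|\le\delta+2\lambda .
\end{equation}
Moreover, $x(t)-x(s)\ge\delta-2\lambda$ if $x$ is right-greedy from $s$ to
$t$, and $x(t)-x(s)\le-\delta+2\lambda$ if $x$ is left-greedy from $s$ to $t$.

Let $D$ be the robber's position minus the cop's position. The robber starts
with $D=5\lambda$. If $D<5\lambda$ at the beginning of a step, he makes a
right-greedy step, and otherwise a left-greedy one. A maximal sequence of
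right-greedy steps begins with $D\ge5\lambda-2$. By the bounds above, $D$
drops by at most $4\lambda$ during this sequence. Similarly, a maximal
sequence of left-greedy steps begins with $D\le5\lambda+1$, and $D$ rises by
at most $4\lambda$. So $D\in[\lambda-2,9\lambda+1]$ between steps, and
$D\in[\lambda-3,9\lambda+2]$ after each turn of the cop. This interval
contains no multiple of $n$, so the robber is never caught.

\medskip\noindent
For directed cycles, orient all edges from $x$ to $x+1$. The cop's strategy is
unchanged. The robber waits instead of making left-greedy steps. While he
waits, $D$ cannot increase, so the same bounds hold.
\end{proof}

\end{document}
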